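# Sampling-based and Design-based Uncertainty in Regressions with Many Attributes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a researcher samples units from a finite population and regresses an outcome on a treatment and a long list of attributes. Abadie, Athey, Imbens, and Wooldridge (2020) derive the distribution of the treatment coefficient when the number of attributes is fixed. We extend their main theorem to a number of attributes proportional to the sample size, for every sampling rate and with no model for outcomes or for expected assignments. Least squares remains asymptotically normal, but around reweighted versions of their estimands, and jackknife standard errors are conservative. A weak leverage condition is required. It is automatic when the number of attributes is of smaller order than the sample size, and it is unnecessary conditional on the sample. Otherwise it cannot be dropped: we give populations in which the limit is not normal. Under linear expected assignments and bounded leverage, a leave-one-out estimator recovers the original causal estimands.

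## 1 Introduction

A regression coefficient may be uncertain because only some units are sampled, or because each unit is observed under only one treatment. Abadie, Athey, Imbens, and Wooldridge (2020), AAIW from here on, treat both sources together. Their main result, Theorem 3, establishes asymptotic normality of least squares around a population causal estimand, a sample causal estimand, and a descriptive estimand. It implies that Eicker–Huber–White (EHW) standard errors are conservative. The number of attributes, $k$, is held fixed. In applications with fixed effects or flexible controls, however, $k$ is often a sizable fraction of the sample size, $N$.

The main contribution of this article is to remove that restriction. The difficulty comes from sampling. When $k$ is proportional to $N$, the projection that removes the attributes is a complicated function of the sampling indicators, and the estimator is in general not close to a sum of independent terms. We show that it is nevertheless asymptotically normal for all three types of estimand (Theorem 2). The attributes need not be drawn from any distribution, and the regression may be misspecified.

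One would like such a result to hold with no condition on leverage. We determine when it does. No condition is needed if $k/N\to0$, or if inference is conditional on the sample. In the latter case it suffices that the residual degrees of freedom diverge (Theorem 3). For the two population estimands, normality can fail at every limit of $k/N$ in $(0,1)$ and every limiting sampling rate below one (Theorem 4). We also show how much of the AAIW result survives. Their centering can fail once $k$ is of order $\sqrt N$, while the form of their variances persists as long as $k/N\to0$ (Theorem 5). Finally, a leave-one-out estimator is asymptotically normal around their own causal estimands with $k$ proportional to $N$ (Theorem 6).

Three literatures are closely related. First, Xu (2021) and Kakehi, Matsushita, and Otsu (2026) extend AAIW to M-estimation and GMM, and Gao and Ding (2026) study misspecified regressions with both fixed and random regressors. These articles keep the dimension fixed.

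Second, Cattaneo, Jansson, and Newey (2018) and Jochmans (2022) allow $k$ proportional to $N$ when the linear model for the conditional mean is approximately correct. The former show that EHW standard errors fail in that setting and that jackknife standard errors are conservative. Heterogeneous effects with fixed potential outcomes generally violate this specification. Under misspecification and i.i.d. sampling, Chang, Kuchibhotla, and Rinaldo (2023) reach $k=o(N^{2/3})$ with a bias correction.

Third, for completely randomized experiments, bias corrections to the estimator of Lin (2013) allow $k$ up to roughly $N^{2/3}$ (Lei and Ding, 2021), $N^{3/4}$ (Chiang, Matsushita, and Otsu, 2023), and any power of $N$ below one (Song, 2025). The closest result is that of Lu, Yang, and Wang (2023). They allow $k$ proportional to $N$ for a modified estimator that is quadratic in the assignments, with a binary treatment, a known common assignment probability, and no sampling. We cover least squares itself, general treatments, unknown assignment distributions, and sampling. Their result is not a special case of ours, because they fix the arm sizes and use weaker moment conditions.

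Our proof builds on the approach to normal approximation of Chatterjee (2008). Lei, Bickel, and El Karoui (2018) apply a related method to regressions with fixed regressors and random errors. The new step here is a law of large numbers for functions of the leverages and residuals under random sampling of the rows (Lemma A.2).

## 2 A Simple Example

Let the attributes be indicators for $k$ strata. Each of $n$ units is sampled independently with probability $\rho$. The treatments $U_i$ are scalar and independent, with common variance $\sigma^2>0$ and means that are constant within strata. Potential outcomes are $Y_i^*(u)=\alpha_i+\theta_iu$, and all variables are bounded. The AAIW causal estimand is $\bar\theta=n^{-1}\sum_i\theta_i$.

Least squares is the within-stratum estimator. Its numerator and denominator have expectations $\sigma^2\sum_iw_i\theta_i$ and $\sigma^2\sum_iw_i$. For a unit in a stratum with $n_g$ members,
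$$w_i=\rho-\frac{1-(1-\rho)^{n_g}}{n_g}.$$
The estimator is therefore centered at $\theta=\sum_iw_i\theta_i/\sum_iw_i$, which gives less weight to small strata.

**Comment 1 (The Centering).** Take $k-1$ strata of size two with $\theta_i=1$, and one large stratum with $\theta_i=0$. For fixed $\rho$ and $1<k=o(n)$,
$$\sqrt{n\rho}\,(\theta-\bar\theta)=-\rho(2-\rho)\frac{k-1}{\sqrt{n\rho}}\,(1+o(1)).$$
So $\bar\theta$ is the wrong center as soon as $k$ is of order $\sqrt N$. □

**Comment 2 (The Variance).** Let all strata have size two, $\rho=1$, $\theta_i=0$, and $U_i=\pm1$ with equal probabilities. A pair contributes $(\alpha_1-\alpha_2)^2/2$ to the variance of the numerator. Its expected contribution to the EHW formula, evaluated at the true coefficient, is $(\alpha_1-\alpha_2)^2/4$. As in short panels (Stock and Watson, 2008), EHW standard errors are too small. □

In this example the strata are independent, so normality is easy to establish. General attributes provide no such blocks.

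## 3 The General Case

### 3.1 Set Up

We consider a sequence of populations of size $n$ and suppress the dependence on $n$. Unit $i$ has causes $U_i\in\mathbb R^d$, attributes $Z_i\in\mathbb R^k$, and outcome $Y_i=Y_i^*(U_i)$. The dimension $d$ is fixed, and $k$ may vary with $n$. The indicator $R_i$ records whether the unit is sampled, and $N=\sum_iR_i$.

**Assumption 1 (Assignment and Sampling).** *The vectors $W_i=(Y_i,U_i,Z_i)$ are independent across $i$, and $Y_i$ and $U_i$ have finite fourth moments. The $R_i$ are i.i.d. Bernoulli$(\rho)$, independent of the $W_i$, and $\nu=n\rho\to\infty$.*

In AAIW the attributes are fixed, that is, nonrandom. We will say so when we need this.

Let $M$ be the $n\times n$ orthogonal projection onto the vectors that vanish outside the sample and are orthogonal to every attribute. For a sampled unit, $M_{ii}$ is one minus its leverage. For other units $M_{ii}=0$. Thus
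$$0\le M_{ii}\le R_i,\qquad \sum_i(R_i-M_{ii})\le k.\tag{3.1}$$
With $U$ and $Y$ stacking the causes and outcomes, the least squares coefficient on the causes is
$$\widehat\theta=(U'MU)^{-1}U'MY.$$

### 3.2 Descriptive and Causal Estimands

Each estimand corresponds to what is held fixed. Let $\mathcal F^{\rm causal}$ be the trivial $\sigma$-field, $\mathcal F^{\rm sample}=\sigma(R_1,\dots,R_n)$, and $\mathcal F^{\rm descr}=\sigma(W_1,\dots,W_n)$. Let $a$ stand for any of these three labels, and write
$$Q(\theta,\gamma)=\sum_iR_i(Y_i-U_i'\theta-Z_i'\gamma)^2.$$
The AAIW estimands, which we denote by $\bar\theta^a$, minimize $\min_\gamma E[Q\mid\mathcal F^a]$. Ours minimize $E[\min_\gamma Q\mid\mathcal F^a]$:
$$\theta^a=E[U'MU\mid\mathcal F^a]^{-1}E[U'MY\mid\mathcal F^a].\tag{3.2}$$
The only difference is that the attributes are removed before the expectation is taken. Theorem 5 shows that this is immaterial for fixed $k$. In general $\theta^a$ depends on the sampling rate, as in Section 2.

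### 3.3 Causal Interpretations of the Estimands

AAIW obtain a causal interpretation from the following condition:
$$\text{the attributes are fixed, and } E[U_i]=BZ_i\text{ for some matrix }B.\tag{3.3}$$
Under (3.3), let $X_i=U_i-E[U_i]$ and $\Sigma_i=E[X_iX_i']$.

**Theorem 1.** *Suppose Assumption 1 and (3.3) hold. Then, whenever the inverses exist,*
$$\theta^{\rm sample}=\Big(\sum_iM_{ii}\Sigma_i\Big)^{-1}\sum_iM_{ii}E[X_iY_i],\qquad 
\theta^{\rm causal}=\Big(\sum_iE[M_{ii}]\Sigma_i\Big)^{-1}\sum_iE[M_{ii}]E[X_iY_i].$$
*The same formulas with $R_i$ in place of $M_{ii}$ give $\bar\theta^{\rm sample}$ and $\bar\theta^{\rm causal}$. If the $E[X_iY_i]$ are bounded, and the eigenvalues of the $\Sigma_i$ are bounded and bounded away from zero, then $\theta^a-\bar\theta^a=O_p(k/\nu)$ for both causal estimands.*

If $Y_i^*(u)=\alpha_i+u'\theta_i$, then $E[X_iY_i]=\Sigma_i\theta_i$. Both estimands are then averages of unit-level effects with positive semidefinite weights. These are the variance weights of Angrist (1998) and AAIW, multiplied by $M_{ii}$ or its mean. With constant effects, both estimands equal the common effect.

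### 3.4 The Asymptotic Distribution of the Least Squares Estimator

Let $\varepsilon_i=Y_i-U_i'\theta^{\rm causal}$. Define the standardized residuals and the scores
$$r_i=(r_i^U,r_i^\varepsilon)=\frac{\big((MU)_i,(M\varepsilon)_i\big)}{\sqrt{M_{ii}}},\qquad s_i=r_i^Ur_i^\varepsilon,$$
with $r_i=0$ if $M_{ii}=0$. The score $s_i$ is the change in $U'M\varepsilon$ caused by deleting unit $i$. Let
$$\Gamma=\frac1\nu E[U'MU],\qquad \Delta^a=\frac1\nu E\big[{\rm var}(U'M\varepsilon\mid\mathcal F^a)\big],\qquad\Delta^{\rm jack}=\frac1\nu\sum_iE[s_is_i'].$$

**Assumption 2 (Moments).** *For some $\delta>0$, the sequence $\nu^{-1}\sum_iE\|r_i\|^{4+\delta}$ is bounded.*

**Assumption 3 (Rank).** *The eigenvalues of $\Gamma$ are bounded away from zero.*

**Assumption 4 (Leverage).**
$$\lim_{\lambda\downarrow0}\ \limsup_{n\to\infty}\ \frac1\nu\sum_iE\big[\|r_i\|^21\{M_{ii}<\lambda\}\big]=0.$$

We do not assume that the variances have limits. We say that $S$ is *asymptotically $\mathcal N(0,V)$ given $\mathcal F$* if $E[\exp(\mathrm ic'S)\mid\mathcal F]-\exp(-c'Vc/2)\to0$ in probability for every $c$. If $V$ converges, this implies ordinary convergence in distribution.

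**Theorem 2.** *Suppose Assumptions 1–4 hold. Then, for each of the three estimands,*
$$\sqrt N(\widehat\theta-\theta^a)\ \text{ is asymptotically }\ \mathcal N\big(0,\Gamma^{-1}\Delta^a\Gamma^{-1}\big)\ \text{ given }\mathcal F^a.$$
*Moreover, in the matrix sense,*
$$\Delta^{\rm sample}\le\Delta^{\rm causal}\le\Delta^{\rm jack},\qquad\Delta^{\rm descr}\le(1-\rho)\Delta^{\rm jack}.\tag{3.4}$$

The theorem requires neither (3.3) nor linear potential outcomes. It restricts $k$ and $\rho$ only through the assumptions.

**Comment 3 (The Moment Condition).** Suppose the attributes are fixed and $(U_i,\varepsilon_i)$ has uniformly bounded moments of order $4+\delta$. By the Marcinkiewicz–Zygmund inequality, the deviations of these variables from their means satisfy Assumption 2 for any attributes. The assumption then restricts only the residuals from regressing the means on the attributes. It always holds for stratum indicators. □

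**Comment 4 (The Leverage Condition).** Given Assumption 2, Assumption 4 holds if the expected share of sampled units with $0<M_{ii}<\lambda$ vanishes as $n\to\infty$ and then $\lambda\to0$. Maximal leverage is unrestricted, and any number of units may have leverage exactly one. The condition always holds for stratum indicators, because then $M_{ii}=0$ or $M_{ii}\ge1/2$. It also holds for any attributes if $k/\nu\to0$, because by (3.1) at most $2k$ sampled units have $M_{ii}<1/2$. □

**Comment 5 (Interactions).** Because $Z_i$ may be random, it may contain interactions between the treatment and centered fixed attributes. Under independent assignment, Theorem 2 therefore covers the estimator of Lin (2013) with $k$ proportional to $N$. The center is (3.2), which need not equal the average treatment effect. □

### 3.5 The Role of Leverage

Conditional on the sample, no leverage condition is needed, and $k/N$ may even tend to one.

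**Theorem 3.** *Suppose Assumption 1 holds and the attributes are fixed. Condition on any sequence of samples with $m={\rm tr}(M)\to\infty$, and define $\varepsilon_i$ and $r_i$ using $\theta^{\rm sample}$. Let $v_i^\circ=(U_i-E[U_i],\varepsilon_i-E[\varepsilon_i])$. Suppose that*
$$\frac1m\sum_iM_{ii}E\big[\|r_i\|^{4+\delta}+\|v_i^\circ\|^{4+\delta}\big]$$
*is bounded and that the eigenvalues of $\Gamma_R=E[U'MU]/m$ are bounded away from zero. Then $\sqrt m(\widehat\theta-\theta^{\rm sample})$ is asymptotically $\mathcal N(0,\Gamma_R^{-1}\Delta_R\Gamma_R^{-1})$, where $\Delta_R={\rm var}(U'M\varepsilon)/m$.*

This covers $\theta^{\rm causal}$ when the entire population is observed. Divergence of $m$ cannot be dropped, as a population with one pair and otherwise singleton strata shows. Theorem 3 is in the tradition of limit theorems for quadratic forms (de Jong, 1987; Chao et al., 2012).

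Once sampling uncertainty is present, the situation is different.

**Theorem 4.** *Let $\kappa\in(0,1)$, $n\rho\to\infty$, and $\rho\to\rho_0<1$. There are populations with $k/\nu\to\kappa$, i.i.d. binary treatments, and bounded linear potential outcomes, which satisfy Assumptions 1–3 and (3.3), and in which*
$$\sqrt N(\widehat\theta-\theta^a)\overset d\longrightarrow\frac{\sqrt{\kappa(1-\rho_0)}}{1-\kappa}\Big(\max(\zeta,0)-\frac1{\sqrt{2\pi}}\Big),\qquad\zeta\sim\mathcal N(0,1),$$
*for both $\theta^{\rm causal}$ and $\theta^{\rm descr}$. With probability approaching one half, every least squares residual is zero.*

In these populations, confidence intervals based on residuals cover with limiting probability at most one half. So $k/\nu\to0$ is the exact growth condition under which Assumption 4 can be omitted from Theorem 2.

### 3.6 The Variance with Fewer Attributes

Let $\psi_i=E[s_i\mid W_i,R_i=1]$, and define
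$$\Delta^{\rm ehw}=\frac1n\sum_iE[\psi_i\psi_i'],\qquad\Delta^{\rm cond}=\frac1n\sum_i{\rm var}(\psi_i).$$

**Theorem 5.** *(i) Suppose Assumptions 1–3 hold and $k/\nu\to0$. Then Theorem 2 applies and, up to $o(1)$ terms,*
$$\Delta^{\rm causal}=\rho\Delta^{\rm cond}+(1-\rho)\Delta^{\rm ehw},\quad\Delta^{\rm sample}=\Delta^{\rm cond},\quad\Delta^{\rm descr}=(1-\rho)\Delta^{\rm ehw},\quad\Delta^{\rm jack}=\Delta^{\rm ehw}.$$
*(ii) Suppose $k$ is fixed and Assumptions 3–6 of AAIW hold. Then our Assumptions 1–4 hold, and $\theta^a-\bar\theta^a=o_p(\nu^{-1/2})$ for all three estimands.*

Part (i) gives the three AAIW variance formulas, with $\psi_i$ as the score. Part (ii) shows that Theorem 2 contains their Theorem 3.

### 3.7 Removing the Leverage Weights

A researcher may prefer the original causal estimands. Under (3.3) they can be recovered with an idea from jackknife instrumental variables (Angrist, Imbens, and Krueger, 1999; Kolesár, 2013).

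Let $D$ be diagonal, with entries $1/M_{ii}$ where $M_{ii}>0$ and zero elsewhere. Define
$$\widehat X=DMU,\qquad\widetilde\theta=(\widehat X'U)^{-1}\widehat X'Y.$$
The instrument $\widehat X_i$ is the leave-one-out residual of $U_i$ on the attributes. Let $e_i=Y_i-U_i'\bar\theta^{\rm causal}$ and $\bar\Gamma=n^{-1}\sum_i\Sigma_i$.

**Assumption 5 (Bounded Leverage).** *(i) Condition (3.3) holds, $Y_i$ and $U_i$ have uniformly bounded moments of order $4+\delta$, and the eigenvalues of $\bar\Gamma$ are bounded away from zero. (ii) For some $\lambda>0$, the event $\mathcal E$ that $M_{ii}\ge\lambda$ for all sampled units has probability $1-o(1/\nu)$. (iii) For $b=MDE[e]$, the sequence $\nu^{-1}\sum_iE[1_{\mathcal E}|b_i|^{4+\delta}]$ is bounded.*

Because $\lambda$ is arbitrary, $k/\nu$ may approach any constant below one. Define
$$\widetilde\Delta=\frac1\nu E\big[1_{\mathcal E}\,{\rm var}(\widehat X'e\mid R)\big],\qquad\Delta^\mu=\frac1n\sum_iE[X_ie_i]E[X_ie_i]'.$$

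**Theorem 6.** *Suppose Assumptions 1 and 5 hold. Then:*

*(i) $\sqrt N(\widetilde\theta-\bar\theta^{\rm sample})$ is asymptotically $\mathcal N(0,\bar\Gamma^{-1}\widetilde\Delta\bar\Gamma^{-1})$ given $R$;*

*(ii) $\sqrt N(\widetilde\theta-\bar\theta^{\rm causal})$ is asymptotically $\mathcal N\big(0,\bar\Gamma^{-1}(\widetilde\Delta+(1-\rho)\Delta^\mu)\bar\Gamma^{-1}\big)$.*

The sampling term $(1-\rho)\Delta^\mu$ is exactly the one in AAIW. Unlike least squares, $\widetilde\theta$ is not invariant to adding a linear function of the attributes to the outcome.

## 4 Estimating the Variance

The bounds in (3.4) suggest the jackknife, or HC3, estimator (MacKinnon and White, 1985). With $\widehat\varepsilon=M(Y-U\widehat\theta)$, let
$$\widehat\Delta^{\rm jack}=\frac1N\sum_{i:M_{ii}>0}\frac{(MU)_i(MU)_i'\,\widehat\varepsilon_i^{\,2}}{M_{ii}^2}.$$
The EHW estimator omits the factors $M_{ii}^{-2}$. We call an estimator *conservative* for a matrix if the smallest eigenvalue of their difference is at least $-o_p(1)$.

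**Theorem 7.** *(i) Under Assumptions 1–4, $U'MU/N-\Gamma\to0$ and $\widehat\Delta^{\rm jack}-\Delta^{\rm jack}\to0$ in probability. If $k/\nu\to0$, the EHW estimator is also consistent for $\Delta^{\rm jack}$.*

*(ii) Under the conditions of Theorem 3, if $N=O(m)$, then $U'MU/m-\Gamma_R\to0$ in probability and $(N/m)\widehat\Delta^{\rm jack}$ is conservative for $\Delta_R$.*

*(iii) Under the conditions of Theorem 6, $\widehat X'U/N-\bar\Gamma\to0$ in probability. With $\widetilde e=Y-U\widetilde\theta$, the matrices*
$$\frac1N\sum_i\widehat X_i\widehat X_i'(MD\widetilde e)_i^2\qquad\text{and}\qquad\frac1N\sum_i\widehat X_i\widehat X_i'\,\widetilde e_i^{\,2}$$
*are conservative for $\widetilde\Delta$ and $\Delta^\mu$, respectively.*

When the variances in Theorem 2 are nondegenerate, jackknife intervals therefore have at least nominal asymptotic coverage for all three estimands. For the descriptive estimand, the estimated variance may be multiplied by $1-\rho$.

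## 5 Conclusion

The distinction between sampling-based and design-based uncertainty extends to regressions with many attributes, in three stages. For $k=o(\sqrt N)$, under the conditions of Theorem 1, the AAIW causal estimands remain the correct centers. For $k=o(N)$, the centers may shift but the variance formulas keep their form. For $k$ proportional to $N$, the variances change as well, and normality under sampling requires a leverage condition.

Some questions remain. With $k$ proportional to $N$ our variance estimators are conservative, and we do not claim that they are sharp. Theorem 6 does not cover the original descriptive estimand. Like the general results of AAIW, ours assume independent assignment and sampling.

## Appendix: Proofs

Throughout, $C$ is a generic constant, $c$ is a bounded nonrandom sequence in $\mathbb R^d$, and $\delta\le4$ without loss of generality. We repeatedly use the following inequality (Efron and Stein, 1981; Steele, 1986). If $T$ is a function of independent variables $\xi_i$, and $T^{(i)}$ does not depend on $\xi_i$, then
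$${\rm var}(T)\le\sum_iE(T-T^{(i)})^2.\tag{A.1}$$

Let $q_i$ be column $i$ of $M$ divided by $\sqrt{M_{ii}}$, with $q_i=0$ if $M_{ii}=0$. Denote its entries by $q_{ij}$. A nonzero $q_i$ is a unit vector, and $r_i=q_i'(U,\varepsilon)$. Deleting unit $i$ restricts the range of $M$ to vectors whose $i$-th entry is zero, that is, to vectors orthogonal to $q_i$. The resulting projection is
$$M^{(i)}=M-q_iq_i'.\tag{A.2}$$
It does not depend on $(R_i,W_i)$, and its $i$-th row and column are zero.

The first lemma combines an integrated form of the covariance identity in Chatterjee (2008) with the characteristic function argument of Tikhomirov (1980).

**Lemma A.1.** *Let $\xi=(\xi_1,\dots,\xi_n)$ have independent components given $\mathcal F$, and let $\xi'$ be a conditionally independent copy. Let $T=T(\xi)$ be square integrable, and let $\tau_j=T-T^{(j)}$, where $T^{(j)}$ does not depend on $\xi_j$. For $t\in(0,1)$, draw i.i.d. Bernoulli$(t)$ variables $I_j$ independently of everything else. Set $\xi_j^t=\xi_j$ if $I_j=1$ and $\xi_j^t=\xi_j'$ otherwise, and define*
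$$\omega_j=\frac{I_j-t}{t(1-t)},\qquad G_t=\sum_j\omega_j\tau_j(\xi)\tau_j(\xi^t).$$
*Suppose that, for some $\mu\to\infty$,*
$$\sum_jE\big[\tau_j^2+|\tau_j|^{2+\delta/2}\big]=O(\mu),\qquad E|G_t-EG_t|=o(\mu)\ \text{ for every }t.$$
*Then $S=(T-E[T\mid\mathcal F])/\sqrt\mu$ is asymptotically $\mathcal N(0,\sigma^2)$ given $\mathcal F$, where $\sigma^2=E[{\rm var}(T\mid\mathcal F)]/\mu$.*

**Proof.** Let $f$ be square integrable. The polynomial $t\mapsto E[f(\xi)T(\xi^t)\mid\mathcal F]$ has derivative $\sum_jE[\omega_jf(\xi)T(\xi^t)\mid\mathcal F]$. Suppose $f^{(j)}$ does not depend on $\xi_j$. Given $\mathcal F$, each of $f(\xi)T^{(j)}(\xi^t)$ and $f^{(j)}(\xi)\tau_j(\xi^t)$ is independent of $I_j$. Subtracting them and integrating gives
$${\rm cov}(f,T\mid\mathcal F)=\int_0^1\sum_jE\big[\omega_j(f-f^{(j)})(\xi)\,\tau_j(\xi^t)\mid\mathcal F\big]\,dt.\tag{A.3}$$
Taking $f=T$ shows that $\sigma^2=\mu^{-1}\int_0^1EG_t\,dt$.

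The variable $\omega_j$ is independent of $\xi$, is independent of $\xi^t$, and has $E|\omega_j|=2$. By Cauchy–Schwarz, $E|G_t|\le2\sum_jE\tau_j^2$ for all $t$. Dominated convergence then gives $\int_0^1E|G_t-EG_t|\,dt=o(\mu)$.

Now take $f=e^{\mathrm iuS}$ and $f^{(j)}=f\,e^{-\mathrm iu\tau_j/\sqrt\mu}$. Then
$$\big|f-f^{(j)}-\mathrm iuf\tau_j/\sqrt\mu\big|\le2\big|u\tau_j/\sqrt\mu\big|^{1+\delta/4}.$$
Let $\varphi(u)=E[e^{\mathrm iuS}\mid\mathcal F]$. By (A.3), $\varphi'(u)=-\sigma^2u\varphi(u)+h(u)$, where, uniformly for bounded $u$,
$$E|h(u)|\le\frac C\mu\int_0^1E|G_t-EG_t|\,dt+\frac C{\mu^{1+\delta/8}}\Big(\sum_jE|\tau_j|^{2+\delta/2}\sum_jE\tau_j^2\Big)^{1/2}\to0.$$
Solving the differential equation yields $|\varphi(u)-e^{-\sigma^2u^2/2}|\le\int_{-|u|}^{|u|}|h|$. □

**Lemma A.2.** *Suppose Assumptions 1, 2, and 4 hold. Let $\xi_j=(R_j,W_j)$ and $\tau_j=c's_j$. Let the triples $(\xi_j,\xi_j^*,\omega_j)$ be independent across $j$, with $|\omega_j|\le C$ and $\xi^*$ distributed as $\xi$. Use stars for quantities computed from $\xi^*$. Then $G=\sum_j\omega_j\tau_j\tau_j^*$ satisfies $E|G-EG|=o(\nu)$.*

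**Proof.** *Step 1: smoothing.* Let $w_j=(M_{jj},(MU)_j,(M\varepsilon)_j)$. Choose a smooth function $\chi$, with values in $[0,1]$, whose support is compact and lies in the half-space where the first coordinate is positive. Choose it to equal one when the first coordinate is in $[\lambda,1]$ and the other coordinates have norm at most $K$.

Then $\Phi(w_j)=\chi(w_j)\tau_j$ defines a function $\Phi$ that is bounded, has bounded first and second derivatives, and vanishes near zero. Moreover,
$$\frac1\nu\sum_jE(\tau_j-\Phi(w_j))^2\le\frac C\nu\sum_jE\big[\|r_j\|^41\{\|r_j\|>K\}+K^2\|r_j\|^21\{M_{jj}<\lambda\}\big].\tag{A.4}$$
The limit superior of the right side can be made arbitrarily small by choosing $K$ and then $\lambda$. By Cauchy–Schwarz, it is therefore enough to prove that, for fixed $K$ and $\lambda$,
$$H=\sum_j\omega_j\Phi(w_j)\Phi(w_j^*)$$
has variance $o(\nu^2)$. Constants below may depend on $\chi$.

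*Step 2: deleting one unit.* Obtain $H^{(i)}$ by deleting unit $i$ from both copies. By (A.2), for $j\ne i$,
$$w_j-w_j^{(i)}=(q_{ij}^2,\ q_{ij}r_i).\tag{A.5}$$
Let $u$ be the matrix whose $j$-th row is $\omega_j\Phi(w_j^*)$ times the gradient of $\Phi$ at $w_j$ in its last $d+1$ coordinates. This matrix does not depend on $i$, and its Frobenius norm satisfies $\|u\|^2\le CN$.

Expand each summand with $j\neq i$ around $(w_j,w_j^*)$, and use $\sum_jq_{ij}^2\le R_i$. The summand with $j=i$ is at most $CR_i$ in absolute value. We obtain
$$|H-H^{(i)}|\le A_i+A_i^*,\qquad A_i=CR_i(1+\|r_i\|^2)+\|r_i\|\,\|q_i'u\|,$$
where $A_i^*$ is defined by exchanging the two copies.

*Step 3: summing.* By Assumption 2, $\sum_iE[R_i(1+\|r_i\|^2)^2]=O(\nu)$. Fix any $\lambda'>0$. For units with $M_{ii}\ge\lambda'$, use $\|q_i'u\|^2\le\|(Mu)_i\|^2/\lambda'$. For the others, use $\|q_i'u\|\le\|u\|$. This gives
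$$\sum_i\|r_i\|^2\|q_i'u\|^2\le\frac{CN}{\lambda'}\max_i\|r_i\|^2+CN\sum_i\|r_i\|^21\{M_{ii}<\lambda'\}.$$
The first term has expectation $O(\nu^{3/2})/\lambda'$, because $\max_i\|r_i\|^2\le(\sum_i\|r_i\|^4)^{1/2}$. In the second term, replacing $N$ by $\nu$ changes the expectation by at most
$$CE\Big[|N-\nu|\,N^{1/2}\Big(\sum_i\|r_i\|^4\Big)^{1/2}\Big]=O(\nu^{3/2}).$$
The same bounds hold for the starred terms. By (A.1),
$$\limsup_n\frac{{\rm var}(H)}{\nu^2}\le C\limsup_n\frac1\nu\sum_iE\big[\|r_i\|^21\{M_{ii}<\lambda'\}\big],$$
with $C$ free of $\lambda'$. Let $\lambda'\to0$. □

**Lemma A.3.** *Let $M$ be a nonrandom orthogonal projection with $m={\rm tr}(M)\to\infty$. Let the pairs $v_j=(x_j,y_j)$ be independent, and let*
$$v_j^\circ=v_j-Ev_j,\qquad r_j=(r_j^x,r_j^y)=q_j'(x,y),\qquad w_j=(r_j,v_j^\circ).$$
*Suppose $m^{-1}\sum_jM_{jj}E\|w_j\|^{4+\delta}$ is bounded, and put $T=x'My$.*

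*(i) ${\rm var}(T)=O(m)$, and $(T-ET)/\sqrt m$ is asymptotically $\mathcal N(0,{\rm var}(T)/m)$.*

*(ii) Suppose $O(m)$ of the $M_{jj}$ are positive. For every $\epsilon>0$ there is $\lambda>0$ such that, with probability approaching one,*
$$\sum_{j:M_{jj}\ge\lambda}(r_j^xr_j^y)^2\ge{\rm var}(T)-\epsilon m.$$

**Proof.** Let $p_j$ be quadratic forms with uniformly bounded coefficients. Let $(v_j,v_j^*,\omega_j)$ be independent across $j$, with $|\omega_j|\le C$ and $v^*$ distributed as $v$. We first show that
$$G=\sum_j\omega_jM_{jj}\,p_j(w_j)p_j(w_j^*)\quad\text{satisfies}\quad E|G-EG|=o(m).\tag{A.6}$$

Multiply $p_j$ by a smooth compactly supported cutoff that equals one on $\|w\|\le K$, and call the result $\Phi_j$. This changes $G$ by at most $CmK^{-\delta/2}$ in mean absolute value. Call the resulting sum $H$.

Obtain $H^{(i)}$ by dropping term $i$ and replacing $v_i$ and $v_i^*$ by their mean. For $j\ne i$, this changes $r_j$ by $q_{ji}v_i^\circ$ and leaves $v_j^\circ$ unchanged. Note that $M_{jj}q_{ji}=\sqrt{M_{jj}}M_{ij}$ and $\sum_jM_{jj}q_{ji}^2=M_{ii}$. A Taylor expansion gives
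$$|H-H^{(i)}|\le A_i+A_i^*,\qquad A_i=CM_{ii}(1+\|v_i^\circ\|^2)+\|v_i^\circ\|\,\|(Mu)_i\|.$$
Here $u_j=\sqrt{M_{jj}}\,\omega_j\Phi_j(w_j^*)\nabla_r\Phi_j(w_j)$, so $\|u\|^2\le Cm$. Since $\|(Mu)_i\|^2\le M_{ii}\|u\|^2$ and $\sum_i\|(Mu)_i\|^2\le\|u\|^2$, Cauchy–Schwarz gives
$$\sum_i\|v_i^\circ\|^2\|(Mu)_i\|^2\le\Big(\sum_iM_{ii}\|v_i^\circ\|^4\Big)^{1/2}\|u\|^2.$$
By (A.1), ${\rm var}(H)=O(m^{3/2})$ for each $K$. This proves (A.6).

For (i), replacing $v_j$ by its mean changes $T$ by
$$\tau_j=\sqrt{M_{jj}}\,\big(x_j^\circ r_j^y+y_j^\circ r_j^x-\sqrt{M_{jj}}\,x_j^\circ y_j^\circ\big).$$
The moment condition and (A.6) verify the hypotheses of Lemma A.1 with $\mu=m$. The variance bound follows from (A.1).

For (ii), apply (A.1), taking $T^{(j)}=x'(M-q_jq_j')y$ when $M_{jj}\ge\lambda$, and replacing $v_j$ by its mean otherwise. Then
$${\rm var}(T)\le\sum_{M_{jj}\ge\lambda}E(r_j^xr_j^y)^2+\sum_{M_{jj}<\lambda}E\tau_j^2.$$
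By Hölder's inequality the last sum is at most $Cm\lambda^{\delta/(4+\delta)}$. Finally, apply (A.6) with $v^*=v$, $p_j=r_j^xr_j^y$, and $\omega_j=1\{M_{jj}\ge\lambda\}/M_{jj}$. □

**Proof of Theorem 1.** Under (3.3), $MU=MX$. Independence and $E[X_i]=0$ give
$$E[X'MX\mid R]=\sum_iM_{ii}\Sigma_i,\qquad E[X'MY\mid R]=\sum_iM_{ii}E[X_iY_i].$$
This proves the formulas for $\theta^a$. Those for $\bar\theta^a$ follow from the normal equations and $E[X_i]Z_i'=0$. Under the additional conditions $\theta^{\rm sample}$ is bounded, and
$$\bar\theta^{\rm sample}-\theta^{\rm sample}=\Big(\sum_iR_i\Sigma_i\Big)^{-1}\sum_i(R_i-M_{ii})\big(E[X_iY_i]-\Sigma_i\theta^{\rm sample}\big).$$
This is $O(k/N)$ by (3.1). The population case is the same, with the weights replaced by their expectations. □

**Proof of Theorem 2.** By (A.2), deleting unit $i$ changes $U'MU$ by $r_i^Ur_i^{U\prime}$ and $U'M\varepsilon$ by $s_i$. By (A.1), the entries of both have variance $O(\nu)$. Also $E[U'M\varepsilon]=0$, and $\Gamma$ is bounded because ${\rm tr}(U'MU)=\sum_iM_{ii}\|r_i^U\|^2$. Hence
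$$\widehat\theta-\theta^{\rm causal}=\nu^{-1}\Gamma^{-1}U'M\varepsilon+o_p(\nu^{-1/2}),$$
$$\theta^a-\theta^{\rm causal}=\nu^{-1}\Gamma^{-1}E[U'M\varepsilon\mid\mathcal F^a]+o_p(\nu^{-1/2}).$$

Apply Lemma A.1 with $T=c'U'M\varepsilon$, $\tau_j=c's_j$, $\mu=\nu$, and $\mathcal F=\mathcal F^a$. The copy $\xi_j'$ redraws those components of $(R_j,W_j)$ that $\mathcal F^a$ does not fix. In each of the three cases, the triples $(\xi_j,\xi_j^t,\omega_j)$ are unconditionally independent across $j$, and $\xi^t$ is distributed as $\xi$. Lemma A.2 therefore gives $E|G_t-EG_t|=o(\nu)$. Since $N/\nu\to1$ in probability, asymptotic normality follows.

In (3.4), the first inequality is the law of total variance and the second is (A.1). For the third, condition on $W$, and in (A.1) let $T^{(i)}$ be the average of $T$ over $R_i$. Then $E[(T-T^{(i)})^2\mid W]=(1-\rho)E[\tau_i^2\mid W]$. □

**Proof of Theorem 3.** Lemma A.3(i), applied to pairs of columns of $U$, gives $U'MU/m-\Gamma_R\to0$ in probability. Since $E[U'M\varepsilon]=0$, the result follows from the same lemma with $x=Uc$ and $y=\varepsilon$. □

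**Proof of Theorem 4.** Divide the population into a first block of $n_1=\lfloor\kappa n\rfloor$ units and a second block containing the rest. Let $k_1=\lfloor\rho n_1\rfloor$. The attributes are an intercept and $k_1$ variables, which equal $1,i,\dots,i^{k_1-1}$ on the first block and zero on the second. Let $U_i=\pm1$ with equal probabilities. Let $Y_i^*(u)=u$ on the first block and $Y_i^*(u)=0$ on the second.

The matrix $M$ is block diagonal. Any $k_1$ rows of a Vandermonde matrix with $k_1$ columns and distinct nodes are linearly independent. If $N_1$ and $N_2$ are the numbers sampled from the two blocks, the blocks of $M$ therefore have traces
$$m_1=\max(N_1-k_1,0),\qquad m_2=\max(N_2-1,0).$$

Let $Q_1$ and $Q_2$ be the contributions of the two blocks to $U'MU$. Then
$$\widehat\theta=\frac{Q_1}{Q_1+Q_2},\qquad E[Q_l\mid R]=m_l,\qquad{\rm var}(Q_l\mid R)\le2m_l.$$
It follows that $\Gamma\to1-\kappa$ and $\theta^{\rm causal}\in[0,1]$. Given $R$, each component of $r_i$ is a sum of independent signs whose squared coefficients sum to at most one. Assumption 2 thus holds by Khintchine's inequality.

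By the central limit theorem,
$$m_1/\sqrt\nu\overset d\longrightarrow\sqrt{\kappa(1-\rho_0)}\,\max(\zeta,0).$$
The means also converge, because the second moments are bounded. Moreover $E(Q_1-m_1)^2=O(\sqrt\nu)$, so
$$Q_1=m_1+o_p(\sqrt\nu),\qquad E[Q_1\mid W]=E[m_1]+o_p(\sqrt\nu).$$
The denominators of $\widehat\theta$, $\theta^{\rm causal}$, and $\theta^{\rm descr}$ all equal $\nu(1-\kappa+o_p(1))$. This gives the stated limit.

On the event $m_1=0$, whose probability tends to one half, $MY=0$. Hence $\widehat\theta$ and all residuals are zero. □

**Proof of Theorem 5.** *(i)* Assumption 4 holds by Comment 4. Use the notation of Lemma A.2, and note that $\sum_{j\ne i}q_{ij}^2\le R_i-M_{ii}$. Applying (A.1) conditionally on $\xi_j$, and using (A.5),
$$\sum_jE\big[{\rm var}(\Phi(w_j)\mid\xi_j)\big]\le C\sum_iE\big[(1+\|r_i\|^2)(R_i-M_{ii})\big]\le C\sqrt{k\nu}=o(\nu).$$
Since $E[s_j\mid\xi_j]=R_j\psi_j$, combining this with (A.4) gives
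$$\sum_jE\|s_j-R_j\psi_j\|^2=o(\nu).$$
Hence $\Delta^{\rm jack}=\Delta^{\rm ehw}+o(1)$.

Deleting unit $j$ changes $U'M\varepsilon-\sum_iR_i\psi_i$ by $s_j-R_j\psi_j$. By (A.1), this difference has variance $o(\nu)$. The remaining formulas follow by computing the expected conditional variances of $\sum_iR_i\psi_i$.

*(ii)* In this part, $X_i=U_i-\Lambda Z_i$, with $\Lambda$ chosen so that $\sum_iE[X_i]Z_i'=0$. The AAIW assumptions are as follows: Assumption 1 holds with fixed attributes and convergent $\rho$; the population averages of the moments of order $4+\delta$ of $(Y_i,X_i,Z_i)$ are bounded; and the average second-moment matrix of this vector converges to a nonsingular matrix $\Omega$.

Let $\bar\varepsilon_i$ be the residual from the AAIW population causal regression. Then $\sum_iE[X_i\bar\varepsilon_i]=0$ and $\sum_iZ_iE[\bar\varepsilon_i]=0$.

We first bound the standardized residuals. Let $y$ be any column of $(X,\bar\varepsilon)$, and let $p=4+\delta/2$. By (A.2), $(q_i'y)^2$ is the increase in the residual sum of squares caused by including unit $i$. Therefore
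$$|q_i'y|\le|y_i-Z_i'\widehat\beta_{-i}|,$$
where $\widehat\beta_{-i}$ is the coefficient on the attributes computed without unit $i$.

For a large fixed $K$, apply Bernstein's inequality to the entries of $\sum_jR_jZ_jZ_j'1\{\|Z_j\|\le K\}$. Outside an event of probability $Ce^{-\nu/C}$, every leave-one-out Gram matrix of the attributes is at least $\nu I/C$, and so
$$|q_i'y|\le R_i|y_i|+CR_i\|Z_i\|\Big(\frac1\nu\sum_{j\ne i}R_jy_j^2\Big)^{1/2}.$$
The last sum is independent of $R_i$, and Rosenthal's inequality gives $E(\sum_jR_jy_j^2)^{(4+\delta)/2}=O(\nu^{(4+\delta)/2})$. On the exceptional event, use $(q_i'y)^2\le R_i\sum_jR_jy_j^2$ and Hölder's inequality. Together these show that $\sum_iE|q_i'y|^p=O(\nu)$.

By (A.1), $X'MX$ and $X'M\bar\varepsilon$ now have variances $O(\nu)$. The sums $\sum_iR_iX_iZ_i'$ and $\sum_iR_iZ_i\bar\varepsilon_i$ have mean zero and variance $O(\nu)$. Hence
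$$X'MX=\sum_iR_iX_iX_i'+O_p(1),\qquad X'M\bar\varepsilon=\sum_iR_iX_i\bar\varepsilon_i+O_p(1).$$
Divided by $\sqrt\nu$, these remainders converge to zero in probability and have bounded variance. They therefore converge to zero in mean absolute value. Since $MU=MX$, we obtain $\Gamma\to\Omega^{XX}$ and
$$\theta^a-\bar\theta^{\rm causal}=(\Omega^{XX})^{-1}\frac1\nu\sum_iE[R_iX_i\bar\varepsilon_i\mid\mathcal F^a]+o_p(\nu^{-1/2}).$$
The normal equations for $\bar\theta^a$ give the same expansion, because $\Omega^{XZ}=0$. Thus $\theta^a-\bar\theta^a=o_p(\nu^{-1/2})$.

Finally, $M\varepsilon=M\bar\varepsilon-MX(\theta^{\rm causal}-\bar\theta^{\rm causal})$. So Assumption 2 holds with $\delta/2$ in place of $\delta$, and Assumption 4 follows from Comment 4. □

**Proof of Theorem 6.** Put $x_i=c'X_i$, $\eta_i=e_i-E[e_i]$, and $g_i=E[x_i\eta_i]$. Then $\sum_ig_i=0$. Redefine $D$ to have entries $1/\max(M_{ii},\lambda)$, which changes nothing on $\mathcal E$. Let $A=DM$, so that $b=A'E[e]$.

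*Step 1: conditional moments.* On $\mathcal E$ we have $A_{ii}=R_i$, and
$$T=c'\widehat X'e=\sum_ib_ix_i+\sum_iR_ix_i\eta_i+\sum_{i\ne j}A_{ij}\eta_ix_j.$$
Therefore $E[T\mid R]=\sum_iR_ig_i$, and ${\rm var}(T\mid R)$ equals
$$V=b'\Lambda_xb+2\pi'b+{\rm tr}(A'\Lambda_\eta A\Lambda_x)+{\rm tr}(A\Lambda_gA\Lambda_g)+\sum_iR_i\beta_i.\tag{A.7}$$
Here $\Lambda_x$, $\Lambda_\eta$, and $\Lambda_g$ are diagonal, with entries $Ex_i^2$, $E\eta_i^2$, and $g_i$. The other coefficients are
$$\pi_i=E[x_i^2\eta_i],\qquad\beta_i={\rm var}(x_i\eta_i)-Ex_i^2E\eta_i^2-g_i^2.$$
All of these are bounded. Use (A.7) to define $V$ for every sample. Then $\|b\|^2\le CN$ and $|V|\le CN$.

The same calculation, with the columns of $U$ in place of $e$, shows that $\widehat X'U/\nu-\bar\Gamma\to0$ in probability.

*Step 2: concentration of $V$.* Delete a sampled unit $l$. By (A.2),
$$A-A^{(l)}=Dq_lq_l'+(D-D^{(l)})M^{(l)},\qquad|D_{ii}-D_{ii}^{(l)}|\le q_{li}^2/\lambda^2.$$
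This difference has bounded nuclear norm. The last three terms of (A.7) therefore change by at most $C$. On $\mathcal E$,
$$b-b^{(l)}=q_l\,b_l/\sqrt{M_{ll}}+M^{(l)}h,\qquad|h_i|\le Cq_{li}^2,$$
where $h=(D-D^{(l)})E[e]$.

Let $z=2M(\Lambda_xb+\pi)$, so that $\|z\|^2\le CN$. The first two terms of (A.7) change by $z'(b-b^{(l)})+O(1+b_l^2)$. Using $q_l'z=z_l/\sqrt{M_{ll}}$ and $M^{(l)}z=z-q_lq_l'z$,
$$|V-V^{(l)}|\le C\Big(1+b_l^2+(1+|b_l|)|z_l|+\sum_iq_{li}^2|z_i|\Big).$$
We have $\sum_iq_{li}^2=1$ and $\sum_lq_{li}^2\le1/\lambda$. Jensen's inequality then gives, on $\mathcal E$,
$$\sum_l(V-V^{(l)})^2\le CN\big(1+\max_lb_l^2\big).$$
By Assumption 5(iii), the contribution of $\mathcal E$ to the expectation of this sum is $O(\nu^{3/2})$. Off $\mathcal E$ the sum is at most $CN^3$, which contributes $o(\nu^2)$ by Assumption 5(ii) and a binomial tail bound. By (A.1),
$$V/\nu=c'\widetilde\Delta c+o_p(1).$$

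*Step 3: normality.* On $\mathcal E$, we have $\lambda N\le m\le N$ and $T=x'My$, with $y=De$. The standardized residuals are $q_i'x$ and $q_i'D\eta+b_i/\sqrt{M_{ii}}$. By the Marcinkiewicz–Zygmund inequality and Assumption 5, the moment average in Lemma A.3, computed given $R$, is $O_p(1)$. That lemma holds along every sequence of samples on which this average is bounded and $m\to\infty$. Hence
$$\nu^{-1/2}\Big(T-\sum_iR_ig_i\Big)\ \text{ is asymptotically }\mathcal N(0,c'\widetilde\Delta c)\text{ given }R.$$
Now
$$\widetilde\theta-\bar\theta^{\rm causal}=(\widehat X'U)^{-1}\widehat X'e,\qquad\bar\theta^{\rm sample}-\bar\theta^{\rm causal}=\Big(\sum_iR_i\Sigma_i\Big)^{-1}\sum_iR_iE[X_ie_i],$$
and part (i) follows.

The variable $\nu^{-1/2}\sum_iR_ig_i$ is a normalized sum of bounded independent variables. It has mean zero and is asymptotically normal with variance $(1-\rho)c'\Delta^\mu c$. The conditional variance above is nonrandom, so the two characteristic functions multiply in the limit. This proves (ii). □

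**Proof of Theorem 7.** Convergence of the Gram matrices was shown in the preceding proofs. Because $d$ is fixed, it suffices to consider quadratic forms in $c$.

*(i)* Replacing $\theta^{\rm causal}$ by $\widehat\theta$ changes the vector with entries $c's_i$ by at most
$$C\Big(\sum_i\|r_i\|^4\Big)^{1/2}\|\widehat\theta-\theta^{\rm causal}\|=O_p(1)$$
in Euclidean norm. Now apply Lemma A.2 with $\xi^*=\xi$ and $\omega_j=1$. The EHW estimator multiplies term $i$ by $M_{ii}^2$. When $k/\nu\to0$, Hölder's inequality and (3.1) give $\sum_iE[(R_i-M_{ii}^2)\|s_i\|^2]=o(\nu)$.

*(ii)* Retain only the terms with $M_{ii}\ge\lambda$. For these, $\sum_i\|r_i\|^4=O_p(m)$, so estimating $\theta^{\rm sample}$ is negligible as in (i). Apply Lemma A.3(ii) with $x=Uc$ and $y=\varepsilon$.

*(iii)* First use $e$ in place of $\widetilde e$. The first claim follows from Lemma A.3(ii), applied as in Step 3 above, together with Step 2. For the second,
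$$\sum_i(c'\widehat X_i)^2e_i^2\ge2\sum_ig_i\,c'\widehat X_ie_i-\sum_iR_ig_i^2=\sum_iR_ig_i^2+O_p(\sqrt\nu),$$
where the equality is Step 1 applied to $g_ie_i$. The right side is $\nu c'\Delta^\mu c+o_p(\nu)$.

Finally, $\max_i\|\widehat X_i\|=O_p(\nu^{1/4})$, while $\widetilde e-e$ has Euclidean norm $O_p(1)$ on the sample. Replacing $e$ by $\widetilde e$ therefore changes the square root of either sum of squares by $o_p(\sqrt\nu)$. □
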